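\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Large deviations in a space--time product environment]{A short proof of Yilmaz's large deviation theorems for random walk in a space--time product environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yilmaz proved that for random walk on $\Z^d$, $d\ge3$, in a space--time product environment, the quenched and averaged rate functions coincide near the typical velocity. We give a short proof. The underlying second moment bound is reduced to a one-step inequality: a quadratic form in the tilted quenched law, whose kernel is one plus a Green function, is a supermartingale. This needs no renewal equation and no local limit theorem, and it gives an explicit neighborhood. We also give short proofs of the accompanying theorems on the environment seen from the conditioned particle.
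\end{abstract}

\maketitle

\section{Introduction}

A random walk in a random environment is a Markov chain whose transition probabilities are themselves chosen at random. When they are chosen independently at every site and every time, one speaks of a space--time product environment. Yilmaz \cite{Y09} described the large deviations of this model in four theorems. The central one, Theorem \ref{equal} below, says that for $d\ge3$, freezing the environment does not change the cost of a velocity close to the typical one. Our purpose is to prove it more simply. We prove the other three as well, keep their numbering, and use no result of \cite{Y09}.

Let $U=\{\pm e_1,\dots,\pm e_d\}$ and fix $0<c\le 1/(2d)$. An environment $\omega=(\omega_{n,x})_{n\in\Z,x\in\Z^d}\in\Omega$ is a family of probability vectors on $U$ with $\omega_{n,x}(z)\ge c$ for all $z\in U$. Under $\PP$ these vectors are i.i.d. The vectors with time index at least $n$ generate a $\sigma$-algebra $\B_n^+$, and those with time index at most $n$ generate $\B_n^-$.

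Under the quenched measure $P_{o,o}^\omega$, the walk starts from $X_0=0$ and draws its step $Z_{n+1}=X_{n+1}-X_n$ from $\omega_{n,X_n}$. The averaged measure is $P_{o,o}=\PP\times P_{o,o}^\omega$. The three expectations are written $\EE$, $E_{o,o}^\omega$ and $E_{o,o}$. With $(T_{m,y}\omega)_{n,x}=\omega_{n+m,x+y}$, the particle sees the environment $T_{n,X_n}\omega$ at time $n$.

Section \ref{secA} concerns the averaged measure. Under it the steps are i.i.d.\ with law $q(z)=\EE[\omega_{0,0}(z)]$ and mean $\xi_o$. Put
\[
\phi(\theta)=\sum_{z\in U}q(z)e^{\ip\theta z},\qquad
q^\theta(z)=q(z)\frac{e^{\ip\theta z}}{\phi(\theta)},\qquad
w_n^\theta=\frac{e^{\ip\theta{X_n}}}{\phi(\theta)^n}.
\]
By Cram\'er's theorem \cite{DZ}, $X_n/n$ satisfies under $P_{o,o}$ a large deviation principle (LDP) with rate function $I_a(\xi)=\sup_\theta\{\ip\theta\xi-\log\phi(\theta)\}$. This function is finite exactly on the convex hull $\D$ of $U$. We recall that $\nabla\log\phi$ is a diffeomorphism from $\R^d$ onto $\operatorname{int}\D$. Whenever $\xi\in\operatorname{int}\D$ is given, $\theta$ denotes its preimage. Then $q^\theta$ has mean $\xi$, and $I_a(\xi)=\ip\theta\xi-\log\phi(\theta)$.

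\begin{definition}\label{defmu}
A bounded measurable $f:\Omega\times U^\N\to\R$ is \emph{local} if, for some integers $N,M,K\ge0$, it depends only on the environment at times $-N,\dots,M$ and on the first $K$ steps. For such $f$, set $L=N+M+K+1$ and $F_j=f(T_{j,X_j}\omega,(Z_{j+i})_{i\ge1})$. For $\xi\in\operatorname{int}\D$, let $\overline\mu_\xi^\infty$ be the probability measure on $\Omega\times U^\N$ such that, for all local $f$,
\begin{equation}\label{mu}
\int f\,d\overline\mu_\xi^\infty=E_{o,o}[w_L^\theta F_N].
\end{equation}
\end{definition}

Proposition \ref{slabs} shows that this measure exists and makes $(T_{n,X_n}\omega)_{n\ge0}$ stationary. We write $\mu_\xi^\infty$ for the law of that process and $\mu_\xi^1$ for its one-dimensional marginal.

\begin{definition}
For $\xi\in\operatorname{int}\D$, local $f$ and $\varepsilon,\delta>0$, let
\[
A_{\xi,n}^\varepsilon(f)=\Bigl\{\Bigl|\frac1n\sum_{j=0}^{n-1}F_j-\int f\,d\overline\mu_\xi^\infty\Bigr|>\varepsilon\Bigr\},
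\qquad
D_{\xi,n}^\delta=\Bigl\{\Bigl|\frac{X_n}n-\xi\Bigr|\le\delta\Bigr\}.
\]
\end{definition}

Note that
\begin{equation}\label{onD}
e^{n(I_a(\xi)-|\theta|\delta)}\le w_n^\theta\le e^{n(I_a(\xi)+|\theta|\delta)}\qquad\text{on }D_{\xi,n}^\delta.
\end{equation}

\begin{theorem}\label{averaged}
Let $\xi\in\operatorname{int}\D$, let $f$ be local and let $\varepsilon>0$. For all sufficiently small $\delta>0$,
\[
\limsup_{n\to\infty}\frac1n\log P_{o,o}\bigl(A_{\xi,n}^\varepsilon(f)\mid D_{\xi,n}^\delta\bigr)<0.
\]
\end{theorem}

Section \ref{secQ} turns to the quenched measure and to the main theorem, whose proof can be read without Section \ref{secA}.

\begin{theorem}\label{equal}
Let $d\ge3$. For some $\eta>0$, the quenched LDP holds with rate function $I_a$ in the ball $B_\eta=\{\xi:|\xi-\xi_o|<\eta\}$. More precisely, for $\PP$-a.e.\ $\omega$, all closed $C\subset\R^d$ and all open $O\subset\R^d$,
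\begin{align}
\limsup_{n\to\infty}\frac1n\log P_{o,o}^\omega(X_n/n\in C)&\le-\inf_{C}I_a,\label{upper}\\
\liminf_{n\to\infty}\frac1n\log P_{o,o}^\omega(X_n/n\in O)&\ge-\inf_{O\cap B_\eta}I_a.\label{lower}
\end{align}
\end{theorem}

One can take $\eta=dc^3/(5\sqrt G)$, where $G$ is the expected number of visits of simple random walk on $\Z^d$ to its starting point; see Remark \ref{radius}.

\begin{remark}
As in \cite{Y09}, and following Bolthausen \cite{Bol}, we show that the martingale $E_{o,o}^\omega[w_n^\theta]$ is bounded in $L^2$ for small $\theta$. The difficulty is that the interaction of two walks at a common site does not vanish as $\theta\to0$. The proof in \cite{Y09} derives a renewal equation over their meeting times and shows that it is defective at $\theta=0$. It then proves that the defect is continuous in $\theta$, using a local limit theorem that is uniform in $\theta$.

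We replace these steps by the single inequality \eqref{key}, which separates the two effects of a meeting. The total mass of the pair grows, but only by $O(|\theta|^2)$. The pair also spreads out, and by ellipticity this lowers the Green function by at least $c^2$.

Controlling second moments by a harmonic function of the pair, built from a constant and a Green function, is a classical device for linear particle systems; see Griffeath \cite{Gri} and Liggett \cite[Chapter IX]{Lig}. Quadratic forms with a Green kernel also occur in the localization proofs of Carmona and Hu \cite{CH} and Yoshida \cite{Yos}. What we add is the observation that here a superharmonic function can be checked by a termwise comparison.

The later papers on this equality that we know either quote Theorem \ref{equal}, as \cite{RSY} does, or estimate the intersections of two walks in other geometries \cite{Y11,BMRS}. In the setting of Bazaes, Mukherjee, Ram\'irez and Saglietti \cite{BMRS}, the neighborhood already depends only on the dimension and the ellipticity constant. Barraquand, Hartmann and Le Doussal \cite{BHL} compute a second moment exactly for Dirichlet environments. Yilmaz and Zeitouni \cite{YZ} show that the theorem fails for $d\le2$.
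\end{remark}

The quenched version of Theorem \ref{averaged} needs only a lower bound. Its hypothesis below is satisfied whenever the quenched LDP holds near $\xi$ with rate $I_a(\xi)$ at $\xi$, and so in particular when $d\ge3$ and $\xi\in B_\eta$.

\begin{theorem}\label{quenched}
Let $\xi\in\operatorname{int}\D$, and suppose that $\liminf_n\frac1n\log P_{o,o}^\omega(D_{\xi,n}^\delta)\ge-I_a(\xi)$ holds $\PP$-a.s.\ for each $\delta>0$. Let $f$ be local and let $\varepsilon>0$. For all sufficiently small $\delta>0$,
\[
\limsup_{n\to\infty}\frac1n\log P_{o,o}^\omega\bigl(A_{\xi,n}^\varepsilon(f)\mid D_{\xi,n}^\delta\bigr)<0\qquad\PP\text{-a.s.}
\]
\end{theorem}

Section \ref{secD} describes the limiting process as a Doob transform.

\begin{theorem}\label{doob}
Let $d\ge3$ and $\xi\in B_\eta$. There is a $\B_0^+$-measurable function $u^\theta>0$ with $\EE[u^\theta]=1$ such that, $\PP$-a.s., the numbers
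\[
p^\theta(\omega,z)=\omega_{0,0}(z)\,\frac{e^{\ip\theta z}}{\phi(\theta)}\,\frac{u^\theta(T_{1,z}\omega)}{u^\theta(\omega)},\qquad z\in U,
\]
sum to one. Let $\overline\pi^\theta$ be the kernel that moves $\omega$ to $T_{1,z}\omega$ with probability $p^\theta(\omega,z)$. Then $\mu_\xi^\infty$ is a stationary Markov process with kernel $\overline\pi^\theta$, and $\mu_\xi^1\ll\PP$ on $\B_n^+$ for every $n\in\Z$. No other stationary Markov process with this kernel has a marginal with that property.
\end{theorem}

For Theorems \ref{averaged}, \ref{quenched} and \ref{doob} we use the slab variables of Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY}, who also study $\overline\mu_\xi^\infty$ and its Markov property. In these coordinates Theorem \ref{averaged} is an instance of Gibbs conditioning for an i.i.d.\ sequence. One concentration bound then gives Theorems \ref{averaged} and \ref{quenched}. It also gives the uniqueness in Theorem \ref{doob}, for which \cite{Y09} appeals to Rassoul-Agha \cite{RA}.

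\section{Conditioning the averaged walk}\label{secA}

The $j$th slab consists of the environment at time $j$, centered at the particle, and the next step:
\[
S_j=\bigl((\omega_{j,X_j+x})_{x\in\Z^d},\,Z_{j+1}\bigr).
\]
On $\Omega\times U^\Z$, where the steps define a two-sided path with $X_0=0$, this makes sense for all $j\in\Z$. The slabs determine the path, and then $\omega$, so they are coordinates on this space. In these coordinates the map $(\omega,(z_i))\mapsto(T_{1,z_1}\omega,(z_{i+1}))$ is the ordinary shift. For local $f$, the variable $F_j$ is a fixed function of the $L$ slabs $S_{j-N},\dots,S_{j-N+L-1}$.

Let $\lambda^\theta$ be the law of $S_0$ under $w_1^\theta\,dP_{o,o}$. Let $Q^\theta$ be the measure on $\Omega\times U^\Z$ under which the slabs are i.i.d.\ with law $\lambda^\theta$.

\begin{proposition}\label{slabs}
For every bounded measurable function $\Phi$ of $S_0,\dots,S_{n-1}$,
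\begin{equation}\label{tilt}
E_{o,o}[w_n^\theta\Phi]=\int\Phi\,dQ^\theta.
\end{equation}
The marginal of $Q^\theta$ on $\Omega\times U^\N$ is the unique measure satisfying \eqref{mu}, and $(T_{j,X_j}\omega)_{j\in\Z}$ is stationary under $Q^\theta$.
\end{proposition}

\begin{proof}
It suffices to take $\Phi=\prod_{j<n}\psi_j(S_j)$. Sum over the paths $x_j=z_1+\dots+z_j$ and use the independence of different times. The left side of \eqref{tilt} becomes
\[
\sum_{z_1,\dots,z_n}\ \prod_{j=0}^{n-1}\EE\Bigl[\omega_{j,x_j}(z_{j+1})\frac{e^{\ip\theta{z_{j+1}}}}{\phi(\theta)}\,\psi_j\bigl((\omega_{j,x_j+x})_x,z_{j+1}\bigr)\Bigr].
\]
By translation invariance, $(j,x_j)$ can be replaced by $(0,0)$ in the environment of each factor. The sum therefore equals $\prod_j\int\psi_j\,d\lambda^\theta$, which proves \eqref{tilt}. Taking $n=L$ and $\Phi=F_N$ gives \eqref{mu}, and local functions determine a measure. Stationarity holds because $Q^\theta$ is shift invariant.
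\end{proof}

\begin{proof}[Proof of Theorem \ref{averaged}]
We use McDiarmid's inequality \cite{McD}. If $Y$ is a function of $n$ independent variables, and changing any one of them changes $Y$ by at most $b$, then $P(|Y-EY|\ge t)\le2e^{-2t^2/(nb^2)}$.

Assume $f\not\equiv0$. For $n\ge L$, the sum
\[
Y_n=\sum_{j=N}^{N+n-L}\Bigl(F_j-\int f\,d\overline\mu_\xi^\infty\Bigr)
\]
is a function of $S_0,\dots,S_{n-1}$ with $Q^\theta$-mean zero. Each slab enters at most $L$ terms, so we can take $b=2L\|f\|_\infty$ and obtain
\begin{equation}\label{conc}
Q^\theta(|Y_n|>n\varepsilon/2)\le2e^{-\gamma n},\qquad\gamma=\frac{\varepsilon^2}{8L^2\|f\|_\infty^2}.
\end{equation}
Only $L-1$ of the indices $0,\dots,n-1$ are missing from $Y_n$. Hence $A_{\xi,n}^\varepsilon(f)\subset\{|Y_n|>n\varepsilon/2\}$ for large $n$, and then \eqref{onD}, \eqref{tilt} and \eqref{conc} give
\begin{equation}\label{joint}
P_{o,o}\bigl(A_{\xi,n}^\varepsilon(f)\cap D_{\xi,n}^\delta\bigr)\le2e^{-n(I_a(\xi)+\gamma-|\theta|\delta)}.
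\end{equation}
By Cram\'er's theorem, $\liminf_n\frac1n\log P_{o,o}(D_{\xi,n}^\delta)\ge-I_a(\xi)$. The claim follows whenever $|\theta|\delta<\gamma$.
\end{proof}

\section{Conditioning the quenched walk}\label{secQ}

\subsection{The second moment estimate}

For $\theta\in\R^d$, put
\[
a_{n,x}(z)=\omega_{n,x}(z)\frac{e^{\ip\theta z}}{\phi(\theta)},\qquad
\rho_n(x)=E_{o,o}^\omega[w_n^\theta;X_n=x],\qquad
u_n^\theta=\sum_x\rho_n(x).
\]
Then $\rho_0=\mathbf 1_{\{0\}}$ and
\begin{equation}\label{rec}
\rho_{n+1}(y)=\sum_{x+z=y}\rho_n(x)a_{n,x}(z).
\end{equation}
Here $\rho_n$ is finitely supported and $\B_{n-1}^-$-measurable. The vectors $a_{n,x}$, $x\in\Z^d$, have mean $q^\theta$ and are independent of each other and of $\B_{n-1}^-$. So $(u_n^\theta)_{n\ge0}$ is a positive martingale with mean one.

\begin{lemma}\label{L2}
If $d\ge3$ and $|\theta|\le\bar\eta:=dc^2/(5\sqrt G)$, then $\sup_n\EE[(u_n^\theta)^2]\le2G/(dc)^2$.
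\end{lemma}

\begin{proof}
By P\'olya's theorem $1\le G<\infty$, so $0<\bar\eta\le1/6$. For $z\in U$ we thus have
\[
\bigl|e^{\ip\theta z}/\phi(\theta)-1\bigr|\le e^{2|\theta|}-1\le3|\theta|\le1/2.
\]
It follows that $q^\theta\ge c/2$ and that $\EE[(u_1^\theta)^2]=1+\EE[(u_1^\theta-1)^2]\le1+9|\theta|^2$.

Let $\Delta_n$ be the difference of two independent walks from the origin with step law $q^\theta$, and set
\[
h(y)=1+\sum_{n\ge0}P(y+\Delta_n=0).
\]
The characteristic function of $\Delta_1$ is a squared modulus, hence nonnegative. Fourier inversion therefore gives $1\le h(y)\le h(0)$ and
\[
h(0)-1=\int_{[-\pi,\pi]^d}\frac{(2\pi)^{-d}\,dk}{\sum_{z,z'}q^\theta(z)q^\theta(z')(1-\cos\ip k{z-z'})}\le\frac G{(dc)^2}.
\]
The last step holds because $q^\theta\ge dc\cdot\frac1{2d}$, and the integral equals $G$ when $q^\theta$ is replaced by $\frac1{2d}$. In particular $h(0)\le2G/(dc)^2$, so that $9|\theta|^2h(0)\le c^2$. Conditioning on $\Delta_1$ gives
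\begin{equation}\label{green}
\sum_{z,z'}q^\theta(z)q^\theta(z')\,h(y+z-z')=h(y)-\mathbf 1_{\{y=0\}}.
\end{equation}

We claim that
\[
H_n=\sum_{x,y}\rho_n(x)\rho_n(y)h(x-y)
\]
is a supermartingale. By \eqref{rec},
\[
\EE[H_{n+1}\mid\B_{n-1}^-]=\sum_{x,y}\rho_n(x)\rho_n(y)\sum_{z,z'}\EE[a_{n,x}(z)a_{n,y}(z')]\,h(x-y+z-z').
\]
For $x\ne y$ the inner sum equals $h(x-y)$, by independence and \eqref{green}. For $x=y$, write $a=a_{0,0}$ and note that $\sum_za(z)=u_1^\theta$ and $a(z)\ge c\,q^\theta(z)$. Since $h(0)-h(z-z')\ge0$, the inner sum is
\begin{equation}\label{key}
\begin{aligned}
&h(0)\,\EE[(u_1^\theta)^2]-\sum_{z,z'}\EE[a(z)a(z')]\bigl(h(0)-h(z-z')\bigr)\\
&\qquad\le h(0)(1+9|\theta|^2)-c^2\sum_{z,z'}q^\theta(z)q^\theta(z')\bigl(h(0)-h(z-z')\bigr)\\
&\qquad=h(0)+9|\theta|^2h(0)-c^2\ \le\ h(0),
\end{aligned}
\end{equation}
where the equality is \eqref{green} at $y=0$. This proves the claim. As $h\ge1$, we conclude that $\EE[(u_n^\theta)^2]\le\EE[H_n]\le H_0=h(0)$.
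\end{proof}

\subsection{Constructing the function $u^\theta$}\label{secu}

Let $d\ge3$ and $|\theta|\le\bar\eta$. We use the usual zero-one argument for directed polymers. By Lemma \ref{L2}, $u_n^\theta$ converges a.s.\ and in $L^2$ to a $\B_0^+$-measurable limit $u^\theta$ with mean one. The Markov property gives $u_{n+m}^\theta(\omega)=\sum_x\rho_n(x)u_m^\theta(T_{n,x}\omega)$, and so
\begin{equation}\label{harm}
u^\theta(\omega)=\sum_x\rho_n(x)\,u^\theta(T_{n,x}\omega)\qquad\PP\text{-a.s.}
\end{equation}
By ellipticity, the support of $\rho_n$ is not random. Thus for every $n$ the event $\{u^\theta=0\}$ agrees a.s.\ with an event in $\B_n^+$. Kolmogorov's zero-one law and $\EE[u^\theta]=1$ show that $u^\theta>0$ a.s.

\subsection{Proofs of Theorems \ref{equal} and \ref{quenched}}

\begin{proof}[Proof of Theorem \ref{equal}]
Since $\nabla\log\phi(0)=\xi_o$, we can choose $\eta>0$ so that $B_\eta\subset\operatorname{int}\D$ and $|\theta|\le\bar\eta$ for all $\xi\in B_\eta$.

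Fix $\xi\in B_\eta$ and $\delta>0$, and let $R_n=\sum_{|x-n\xi|>n\delta}\rho_n(x)$. By \eqref{rec}, $\EE[R_n]$ is the probability that a walk with step law $q^\theta$ is farther than $n\delta$ from its mean at time $n$. This decays exponentially, so $\sum_nR_n<\infty$ a.s. By \eqref{onD},
\[
e^{n(I_a(\xi)+|\theta|\delta)}P_{o,o}^\omega(D_{\xi,n}^\delta)\ \ge\ u_n^\theta-R_n\ \longrightarrow\ u^\theta>0\qquad\text{a.s.}
\]
Outside one null set, this holds for all rational $\xi\in B_\eta$ and all rational $\delta>0$. Letting $\delta\downarrow0$ shows that the left side of \eqref{lower} is at least $-I_a(\xi)$ for every rational $\xi\in O\cap B_\eta$. Since $I_a$ is continuous on $B_\eta$, \eqref{lower} follows.

For the upper bound, note that a.s.\ $\sup_nu_n^\theta<\infty$ for all $\theta\in\mathbb Q^d$, because positive martingales converge. Let $r<\inf_CI_a$. The open sets
\[
V_\theta=\{\zeta:\ip\theta\zeta-\log\phi(\theta)>r\},\qquad\theta\in\mathbb Q^d,
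\]
cover $C$, so finitely many of them cover the compact set $C\cap\D$. We always have $X_n/n\in\D$, and $P_{o,o}^\omega(X_n/n\in V_\theta)\le e^{-nr}u_n^\theta$ by Markov's inequality. Hence the left side of \eqref{upper} is at most $-r$.
\end{proof}

\begin{remark}\label{radius}
The choice $\eta=c\bar\eta$ is admissible. First, $|\xi_o|_1\le1-2dc$ and $\sqrt d\,\eta<2dc$, so $B_\eta\subset\operatorname{int}\D$. Next, let $v$ be a unit vector and $0\le t\le\bar\eta$. The second derivative of $t\mapsto\log\phi(tv)$ is the variance of $\ip vz$ under $q^{tv}$. If $m$ is the corresponding mean, this variance is at least $\frac c2\sum_{z\in U}(\ip vz-m)^2\ge c$. By convexity, $\ip{\nabla\log\phi(tv)-\xi_o}v\ge c\bar\eta$ for all $t\ge\bar\eta$. So $\xi\in B_\eta$ forces $|\theta|<\bar\eta$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{quenched}]
As in \cite{Y09}, we pass from the averaged bound to the quenched one by the Borel--Cantelli lemma. Together with Markov's inequality and \eqref{joint}, it shows that a.s., for all large $n$,
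\[
P_{o,o}^\omega\bigl(A_{\xi,n}^\varepsilon(f)\cap D_{\xi,n}^\delta\bigr)\le n^2e^{-n(I_a(\xi)+\gamma-|\theta|\delta)}.
\]
Divide by $P_{o,o}^\omega(D_{\xi,n}^\delta)$ and use the hypothesis. The claim follows whenever $|\theta|\delta<\gamma$.
\end{proof}

\section{Recognizing $\mu_\xi^\infty$ as a Doob transform}\label{secD}

Let $d\ge3$ and $\xi\in B_\eta$, and take $u^\theta$ from Section \ref{secu}. By \eqref{harm} with $n=1$, $p^\theta(\omega,\cdot)$ is a well-defined probability vector outside a null set in $\B_0^+$. On that set we put $u^\theta=1$ and $p^\theta(\omega,\cdot)=q$. Let $P^{\theta,\omega}$ be the law of the walk from the origin that draws $Z_{n+1}$ from $p^\theta(T_{n,X_n}\omega,\cdot)$, and let $E^{\theta,\omega}$ be its expectation. This law is a $\B_0^+$-measurable function of $\omega$. On $\Omega\times U^\Z$, set
\[
\F^+=\sigma(S_j:j\ge0)=\B_0^+\vee\sigma(Z_i:i\ge1),\qquad
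\F^-=\sigma(S_j:j<0)=\B_{-1}^-\vee\sigma(Z_i:i\le0).
\]

We first check that
\begin{equation}\label{ident}
\EE\bigl[u^\theta E^{\theta,\omega}[\Phi]\bigr]=\int\Phi\,dQ^\theta
\qquad\text{for all bounded $\F^+$-measurable $\Phi$.}
\end{equation}
It suffices to treat functions of $S_0,\dots,S_{n-1}$. The ratios in $p^\theta$ telescope, so the left side equals $E_{o,o}[w_n^\theta\Phi\,u^\theta(T_{n,X_n}\omega)]$. Under $P_{o,o}$ the slabs are i.i.d., by \eqref{tilt} with $\theta=0$. The factor $u^\theta(T_{n,X_n}\omega)$ is the same function of $(S_j)_{j\ge n}$ as $u^\theta$ is of $(S_j)_{j\ge0}$. It therefore has mean one and is independent of $w_n^\theta\Phi$. Now \eqref{tilt} gives \eqref{ident}.

\begin{proof}[Proof of Theorem \ref{doob}]
By \eqref{ident}, $Q^\theta(Z_1=z\mid\B_0^+)=p^\theta(\omega,z)$. Since $\F^-$ and $\F^+$ are independent under $Q^\theta$, we may add $\F^-$ to the conditioning:
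\[
Q^\theta\bigl(Z_1=z\mid\omega,(Z_i)_{i\le0}\bigr)=p^\theta(\omega,z).
\]
The conditioning variables determine $(T_{j,X_j}\omega)_{j\le0}$. By stationarity, $\mu_\xi^\infty$ is thus Markov with kernel $\overline\pi^\theta$.

By \eqref{ident} again, $\mu_\xi^1$ has density $u^\theta$ on $\B_0^+$. Let $n\ge0$ and let $\Gamma\in\B_{-n}^+$ be $\PP$-null. Each $T_{n,x}^{-1}\Gamma$ is a $\PP$-null set in $\B_0^+$, so
\[
\mu_\xi^1(\Gamma)=Q^\theta(T_{n,X_n}\omega\in\Gamma)\le\sum_x\mu_\xi^1(T_{n,x}^{-1}\Gamma)=0.
\]
This proves the absolute continuity.

Finally, let $\nu$ be an invariant probability measure for $\overline\pi^\theta$ that has a density $\kappa$ with respect to $\PP$ on $\B_0^+$. By \eqref{ident}, $\nu\times P^{\theta,\omega}$ has density $\kappa/u^\theta$ with respect to $Q^\theta$ on $\F^+$. Take a local $f$ that depends on $\omega$ alone. The variables $Y_n/n$ of Section \ref{secA} are uniformly bounded and $\F^+$-measurable. By \eqref{conc} they tend to zero a.s.\ under $Q^\theta$, and hence also under $\nu\times P^{\theta,\omega}$. By invariance, their mean under the latter measure is
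\[
\frac{n-L+1}n\Bigl(\int f\,d\nu-\int f\,d\mu_\xi^1\Bigr).
\]
Bounded convergence gives $\int f\,d\nu=\int f\,d\mu_\xi^1$ for all such $f$, so $\nu=\mu_\xi^1$.
\end{proof}

\end{document}
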